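\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\trel}{T_{\mathrm{rel}}}
\newcommand{\symdiff}{\mathbin{\triangle}}
\DeclareMathOperator{\var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of super-Arrhenius relaxation\\ for the triangular plaquette model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
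Place a switch and a lamp at each site of $\Z^d$, let the switch at $x$ toggle the lamps at $x,x-e_1,\dots,x-e_d$, and charge a fixed energy for each ON lamp. Bartholdi, Hartarsky and Mitrofanov proved that, for all $d\ge2$ and all inverse temperatures $\beta>0$, this model has a unique Gibbs measure, and that its Glauber dynamics satisfies
\[e^{\beta^2/C}/C\le\trel\le Ce^{e^{C\beta}}\]
with $C=C(d)$. We give a short, self-contained proof of the whole statement.

The lower bound comes from an explicit test function, built by alternating a local majority rule with renormalisation by a factor $4$. Uniqueness and the upper bound come from the fact that a given lamp can be toggled along with $d$ others in arbitrarily many ways, using different companions each time. No enumeration of groundstates, spatial mixing estimate or coupling is needed.
\end{abstract}

\tableofcontents

\section{Introduction}
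\label{sec:intro}
When a liquid is cooled towards a glassy state, its relaxation time often grows faster than any exponential of the inverse temperature $\beta$. Statistical physics looks for simple lattice systems with this \emph{super-Arrhenius} behaviour. The East model is a well understood example \cite{AD}, but it owes its slowness to a rule forbidding certain updates.

The \emph{triangular plaquette model} \cite{HBH,NM} needs no such rule. It is an ordinary spin system with one $(d+1)$-body interaction per site. It is convenient to call the spins switches and the unsatisfied interactions ON lamps. At low temperature few lamps are ON, and an isolated one can only be moved far by lighting many others on the way. Garrahan and Newman \cite{GN} predicted a relaxation time exponential in $\beta^2$. Bartholdi, Hartarsky and Mitrofanov \cite{BHM} recently proved a lower bound of this order in every dimension $d\ge2$, together with a doubly exponential upper bound and the absence of a phase transition. The purpose of this paper is to obtain these three results by much shorter arguments.

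\subsection{Model and notation}
\label{subsec:model}
Fix $d\ge2$ and $\beta>0$. Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$ and set
\[T=\{0,e_1,\dots,e_d\},\qquad q=d+1,\qquad\theta=\tanh\beta,\qquad p=\frac{1-\theta}2=\frac1{1+e^{2\beta}}.\]
For subsets of $\Z^d$, the symbols $+$ and $-$ denote Minkowski sums and differences, $\symdiff$ denotes symmetric difference, and $\lambda X=\{\lambda x:x\in X\}$. We let $\N=\{0,1,\dots\}$. We order $\Z^d$ lexicographically, so that $v+e_i>v$ for all $i$, while $v$ is the largest point of $v-\N^d$. A function is \emph{local} if it depends on finitely many coordinates.

For a spin configuration $\sigma\in\{\pm1\}^{\Z^d}$ and a finite set $X$, write $[\sigma]_X=\prod_{x\in X}\sigma_x$. The \emph{lamp} at $x$ is the variable
\[\ell_x=[\sigma]_{x+T},\]
and it is ON if $\ell_x=-1$. We identify a lamp configuration with its set $W\subseteq\Z^d$ of ON lamps. Let $\sigma^x$ be $\sigma$ with the spin at $x$ flipped. This flip replaces $W$ by $W\symdiff A_x$, where
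\[A_x=x-T.\]
We call the sets $A_x$ \emph{plaquettes}. Two distinct plaquettes share at most one site, because a nonzero vector has at most one representation $s-t$ with $s,t\in T$.

A probability measure $\mu$ on spin configurations is a \emph{Gibbs measure} if, for every finite $V\subset\Z^d$, the conditional law of the spins in $V$ given all the others is proportional to $\exp(\beta\sum_{x\in V-T}\ell_x)$. Such measures exist by compactness. The \emph{Glauber dynamics} resamples each spin at rate $1$ from its conditional law. Its \emph{Dirichlet form} is the sum over $x$ of the expected conditional variances given all spins but $\sigma_x$, that is,
\begin{equation}
\label{eq:D}
\cD(f)=\sum_{x\in\Z^d}\mu\left(c_x(\sigma)\bigl(f(\sigma^x)-f(\sigma)\bigr)^2\right),
\end{equation}
where
\begin{equation}
\label{eq:rates}
c_x=\frac1{4\cosh^2\bigl(\beta\sum_{u\in A_x}\ell_u\bigr)}\in\left[\frac{e^{-2q\beta}}4,\frac14\right].
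\end{equation}
The \emph{relaxation time} $\trel$ is the least element of $[0,\infty]$ such that $\var_\mu(f)\le\trel\,\cD(f)$ for all local $f$.

\subsection{Results}
\label{subsec:results}
We prove the following statement, which is Theorem~1.1 of \cite{BHM}.

\begin{theorem}[Uniqueness and relaxation time bounds]
\label{th:main}
Let $d\ge2$. The Gibbs measure is unique for every $\beta>0$, and there is a constant $C\ge1$ depending only on $d$ such that, for every $\beta>0$,
\[e^{\beta^2/C}/C\le\trel\le Ce^{e^{C\beta}}.\]
\end{theorem}

The proof gives the explicit bounds
\begin{equation}
\label{eq:explicit}
\frac{\beta^2}{3\ln q}-4\beta-\ln(2q)\le\ln\trel\le2q^2(d+3)(1+\beta)e^{2d\beta},
\end{equation}
whose constants we have not optimised.

For $d=2$, uniqueness and finiteness of $\trel$ go back to Chleboun, Faggionato, Martinelli and Toninelli \cite{CFMT}, who proved strong spatial mixing. Fern\'andez and Slawny \cite{FS} had earlier proved uniqueness when $T$ is replaced by a product set. In general dimension, the upper bound of \cite{BHM} starts from an estimate on the generating function of the groundstates in a simplex, proved by induction on both dimension and scale. This estimate is fed into a high temperature expansion, then into a path coupling for a block dynamics on tori, and finally into a comparison with the infinite volume process, which also yields uniqueness. The lower bound of \cite{BHM} uses uniqueness and a logarithmic energy barrier. The barrier is proved by rearranging a minimal counterexample, with an additional case analysis when $d$ is odd.

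Here uniqueness is proved directly, the upper bound follows from Bessel's inequality and Cauchy--Schwarz, and the barrier is a single induction valid for all $d\ge2$. The longer arguments of \cite{BHM} give information that ours do not, notably the sharp barrier in dimension two and the generating function estimate itself. We do not revisit the finite volume theorems or the applications in that paper.

\subsection{Further context}
\subsubsection{Renormalisation and decoders}
The map $\cR$ of Section~\ref{subsubsec:renorm} is, up to reflection, the one used in \cite{BHM}, where it is traced back to \cite{ABB} for $d=2$. It describes the effect on lamps of keeping only the spins in $2\Z^d$; see also the self-similarity theorem of \cite{CFMT}. Alternating local corrections with coarse-graining is the principle of renormalisation decoders for quantum codes \cite{DP}. Bravyi and Haah \cite{BH1,BH2} used a logarithmic barrier and a multiscale decoder to bound the memory time of the cubic code, and \cite{BDL} is a recent use of a renormalisation decoder for a similar purpose. Our test function can be seen as a decoder of this kind.

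\subsubsection{Long-range Poincar\'e inequalities}
For kinetically constrained models, Martinelli and Toninelli \cite{MT} first prove a Poincar\'e inequality for a long-range dynamics, using an ordering of the sites, and then return to the original dynamics along paths. We borrow this plan, although our long-range inequality and its proof are different. The paths are the recursive ones of Newman and Moore \cite{NM}, which are also used on two-dimensional tori in \cite{BHM}. Averaging over many sets that meet in a single point is an idea familiar from threshold decoding \cite{Massey}. Recent work in nearby directions includes a correlation decay criterion for a spectral gap \cite{YK} and rapid thermalisation of the cubic code \cite{SCCW}. No result from the cited papers is assumed below.

\subsection{Outline of the paper}
Section~\ref{sec:comb} is deterministic. It recalls how to toggle a dilated plaquette and constructs the test function. Section~\ref{sec:proba} proves the three assertions of Theorem~\ref{th:main}: first uniqueness, then the lower bound, and then the upper bound.

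\section{Combinatorial results}
\label{sec:comb}
\subsection{Large plaquettes}
For $v\in\Z^d$ and $k\in\N$, define the \emph{large plaquette}
\[A_{v,k}=v-2^kT=\left\{v,v-2^ke_1,\dots,v-2^ke_d\right\}.\]
Thus $A_{v,0}=A_v$, and $A_{v,j}\cap A_{v,k}=\{v\}$ for $j\ne k$. The next lemma is the standard Sierpi\'nski gasket construction.

\begin{lemma}[Doubling]
\label{lem:doubling}
The set $A_{v,k+1}$ is the symmetric difference of the $q$ sets $A_{v-2^kt,k}$, $t\in T$. Consequently, for every $v$ and $k$ there is a finite set $F_{v,k}\subset v-\N^d$ such that flipping the spins in $F_{v,k}$ toggles exactly the lamps in $A_{v,k}$.
\end{lemma}
\begin{proof}
The $q$ sets list the points $v-2^k(s+t)$ for $(s,t)\in T^2$. For $s\ne t$, the contributions of $(s,t)$ and $(t,s)$ cancel, and the pairs with $s=t$ give $A_{v,k+1}$. Now take $F_{v,0}=\{v\}$ and let $F_{v,k+1}$ be the symmetric difference of the sets $F_{v-2^kt,k}$, $t\in T$.
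\end{proof}

\subsection{Logarithmic bottleneck: an explicit test function}
We construct a Boolean function which distinguishes one ON lamp from none, and which a spin flip can change only when many lamps are ON.

\begin{theorem}[Test function]
\label{th:test}
For every $k\in\N$ there is a $\{0,1\}$-valued function $f_k$ of the lamp configuration such that
\begin{enumerate}[label=(\alph*)]
\item\label{item:values} $f_k(\varnothing)=0$ and $f_k(\{0\})=1$;
\item\label{item:support} $f_k$ depends on at most $q^{3k}$ lamps;
\item\label{item:barrier} if $f_k(W)\ne f_k(W\symdiff A_x)$, then $|W\setminus A_x|\ge k$.
\end{enumerate}
\end{theorem}

\subsubsection{Renormalisation}
\label{subsubsec:renorm}
We use two maps on lamp configurations. The first is
\[\cR(W)=\left\{z\in\Z^d:|W\cap(2z+T)|\text{ is odd}\right\}.\]
It satisfies $\cR(W\symdiff W')=\cR(W)\symdiff\cR(W')$. We will always apply it twice. Whether $z\in\cR^2(W)$ depends only on the restriction of $W$ to the \emph{block}
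\[Q_z=4z+2T+T,\]
and $z\in\cR^2(W)$ implies $W\cap Q_z\ne\varnothing$. Each block has at most $q^2$ sites. The blocks are pairwise disjoint, since $Q_z\subseteq4z+\{0,1,2,3\}^d$.

\begin{lemma}[Plaquettes and blocks]
\label{lem:geometry}
Let $x\in\Z^d$.
\begin{enumerate}[label=(\roman*)]
\item\label{item:R} $\cR^2(A_x)=A_{x/4}$ if $x\in4\Z^d$, and $\cR^2(A_x)=\varnothing$ otherwise.
\item\label{item:one} There is at most one $y\in\Z^d$ such that $A_x$ meets $A_{4y}$.
\item\label{item:far} If $A_x$ meets $A_{4y}$ and $z\notin A_y$, then $Q_z$ is disjoint from $A_x\cup A_{4y}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{item:R} The number $|A_x\cap(2z+T)|$ counts the pairs $(s,t)\in T^2$ with $s+t=x-2z$. Exchanging $s$ and $t$ shows that it is odd exactly when $x-2z\in2T$. So $\cR(A_x)$ equals $A_{x/2}$ if $x\in2\Z^d$ and is empty otherwise. Apply this twice.

\ref{item:one} If $A_x$ meets $A_{4y}$, then $x\in4y+T-T\subseteq4y+\{-1,0,1\}^d$, which determines $y$.

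\ref{item:far} Both $A_x$ and $A_{4y}$ lie in $4y+T-T-T$. If $Q_z$ meets this set, then
\[4(y-z)\in2T+T+T+T-T.\]
Every vector on the right has all coordinates at least $-1$ and coordinate sum at most $5$. So $y-z$ has nonnegative coordinates with sum at most $1$. This means $y-z\in T$, that is, $z\in A_y$.
\end{proof}

By \ref{item:R}, the only moves that $\cR^2$ detects are the toggles of the pairwise disjoint plaquettes $A_{4y}$. The second map undoes these moves.

\begin{definition}[Majority rule]
The plaquette $A_{4y}$ is \emph{heavy} for $W$ if either $|W\cap A_{4y}|>q/2$, or $|W\cap A_{4y}|=q/2$ and $4y\in W$. Let $\cM(W)$ be obtained from $W$ by toggling all heavy plaquettes $A_{4y}$, $y\in\Z^d$.
\end{definition}

Toggling a heavy plaquette does not increase the number of ON lamps in it. Since $q\ge3$, a heavy plaquette contains at least two ON lamps. Finally, $A_{4y}$ is heavy for exactly one of $W$ and $W\symdiff A_{4y}$, so
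\begin{equation}
\label{eq:M}
\cM(W\symdiff A_{4y})=\cM(W).
\end{equation}

\subsubsection{Proof of Theorem~\ref{th:test}}
Let $f_0(W)$ be the indicator of $0\in W$, and define
\[f_{k+1}=f_k\circ\cR^2\circ\cM.\]
Both $\cR$ and $\cM$ fix $\varnothing$ and $\{0\}$, which gives \ref{item:values}. Each lamp of $\cR(W)$ or of $\cM(W)$ depends on at most $q$ lamps of $W$, which gives \ref{item:support}.

We prove \ref{item:barrier} by induction, the case $k=0$ being trivial. The point is that a move reaches the next scale only by tipping a majority, and this requires one more ON lamp.

Suppose that $f_{k+1}(W)\ne f_{k+1}(W\symdiff A_x)$. By \eqref{eq:M} we have $x\notin4\Z^d$, so $\cR^2(A_x)=\varnothing$. If $W$ and $W\symdiff A_x$ had the same heavy plaquettes, their images under $\cM$ would differ by $A_x$, and their images under $\cR^2\circ\cM$ would coincide. Hence some $A_{4y}$ is heavy for exactly one of them. It must meet $A_x$, and no other $A_{4y'}$ does, by Lemma~\ref{lem:geometry}\ref{item:one}. Therefore
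\[\cM(W\symdiff A_x)=\cM(W)\symdiff A_x\symdiff A_{4y}.\]
Set $W'=\cR^2(\cM(W))$. Applying $\cR^2$ and Lemma~\ref{lem:geometry}\ref{item:R}, we get $f_k(W')\ne f_k(W'\symdiff A_y)$. By induction, $|W'\setminus A_y|\ge k$.

Let $U=A_x\cup A_{4y}$. For each $z\in W'\setminus A_y$, the block $Q_z$ contains a point of $\cM(W)$, and this point lies outside $U$ by Lemma~\ref{lem:geometry}\ref{item:far}. The blocks are disjoint, so $|\cM(W)\setminus U|\ge k$. Outside $U$, the map $\cM$ only toggles heavy plaquettes that are disjoint from $U$. Thus
\[|W\setminus U|\ge|\cM(W)\setminus U|\ge k.\]
Finally, $A_{4y}$ contains at least two points of $W$ or at least two points of $W\symdiff A_x$, and it shares only one site with $A_x$. In both cases $W$ has a point in $A_{4y}\setminus A_x=U\setminus A_x$. Hence $|W\setminus A_x|\ge k+1$.\qed

\section{Probabilistic arguments}
\label{sec:proba}
\subsection{Uniqueness via large plaquettes}
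\label{subsec:unique}
We first show that the lamp at $v$ is independent of the spins outside $v-\N^d$.

\begin{lemma}[Removing one lamp]
\label{lem:peel}
Let $\mu$ be a Gibbs measure and $v\in\Z^d$. If $g$ is a local function which does not depend on the spins in $v-\N^d$, then $\mu(\ell_vg)=\theta\mu(g)$.
\end{lemma}
\begin{proof}
Fix $K\ge1$. For $0\le k<K$, let $s_k=\sum_{i=1}^d\ell_{v-2^ke_i}$. By Lemma~\ref{lem:doubling}, flipping $F_{v,k}$ changes the signs of $\ell_v$ and of the terms of $s_k$, and leaves $g$ and all other lamps unchanged.

Condition on the spins outside a finite set containing $F_{v,0},\dots,F_{v,K-1}$, and then on the orbit of the configuration under these $K$ commuting flips. Fix a point $\sigma$ of the orbit. Index the orbit by $\varepsilon\in\{\pm1\}^K$, where $\varepsilon_k=-1$ means that $F_{v,k}$ is flipped relative to $\sigma$. The lamp at $v$ then equals $L(\varepsilon)=\ell_v(\sigma)\prod_k\varepsilon_k$. Since $e^{\beta L}=(1+\theta L)\cosh\beta$, the conditional probability of $\varepsilon$ is proportional to
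\[\bigl(1+\theta L(\varepsilon)\bigr)\prod_{k<K}e^{\beta\varepsilon_ks_k(\sigma)}.\]
Without the first factor, the $\varepsilon_k$ would be independent and $L$ would have mean
\[\delta=\ell_v(\sigma)\prod_{k<K}\tanh(\beta s_k(\sigma)).\]
With that factor, the mean of $L$ is $(\delta+\theta)/(1+\theta\delta)$. As $|\delta|\le(\tanh(d\beta))^K$, this tends to $\theta$ when $K\to\infty$, uniformly in the conditioning. Since $g$ is bounded and constant on each orbit, the lemma follows.
\end{proof}

We next build measures in which the lamps are independent by construction. Let
\[\Lambda_n=\left\{x\in\Z^d:x_1,\dots,x_d\le n\right\}.\]
For each $W\subseteq\Lambda_n$, there is exactly one spin configuration $\Sigma_n(W)$ which equals $1$ outside $\Lambda_n$ and whose set of ON lamps is $W$. Indeed, the lamps outside $\Lambda_n$ are automatically OFF, and the remaining conditions read
\[\sigma_x=\ell_x\sigma_{x+e_1}\cdots\sigma_{x+e_d},\qquad x\in\Lambda_n.\]
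This recursion determines $\sigma_x$ as a function of the lamps in the finite set $(x+\N^d)\cap\Lambda_n$. Let $\pi_n$ be the law under which the lamps in $\Lambda_n$ are independently ON with probability $p$, so that each has mean $\theta$. Let $\nu_n$ be the image of $\pi_n$ under $\Sigma_n$.

\begin{prop}[Identification of the Gibbs measure]
\label{prop:unique}
If $\mu$ is a Gibbs measure, then $\nu_n(f)\to\mu(f)$ for every local $f$. In particular, $\mu$ is unique, and under $\mu$ the lamps are independently ON with probability $p$.
\end{prop}
\begin{proof}
The functions $[\sigma]_X$ span the local functions, so it suffices to show that
\[\Delta=\sup_{X\text{ finite}}\ \limsup_{n\to\infty}\bigl|\nu_n([\sigma]_X)-\mu([\sigma]_X)\bigr|\in[0,2]\]
vanishes. The empty set contributes $0$. For $X\ne\varnothing$, let $v=\min X$ and $X'=X\symdiff(v+T)$. Then $[\sigma]_X=\ell_v[\sigma]_{X'}$. All points of $X'$ are larger than $v$, so $X'$ avoids $v-\N^d$, and Lemma~\ref{lem:peel} gives
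\[\mu([\sigma]_X)=\theta\mu([\sigma]_{X'}).\]
The same identity holds for $\nu_n$ once $v\in\Lambda_n$, because under $\nu_n$ the spins in $X'$ are functions of lamps other than $\ell_v$. Hence $\Delta\le\theta\Delta$, and $\Delta=0$.
\end{proof}

\subsection{Lower bound via the test function}
\begin{proof}[Proof of the lower bound of Theorem~\ref{th:main}]
Let $k=\lfloor\beta/(3\ln q)\rfloor$ and $N=q^{3k}$. Then $N\le e^\beta$ and
\[Np\le\frac1{2\cosh\beta}\le\min\left(\frac12,e^{-\beta}\right).\]
View the function $f_k$ of Theorem~\ref{th:test} as a local function of the spins. Let $J$ be the set of lamps on which it depends, so that $0\in J$ and $|J|\le N$. It equals $0$ when $W\cap J=\varnothing$ and $1$ when $W\cap J=\{0\}$. By Proposition~\ref{prop:unique},
\[\var_\mu(f_k)=\mu(f_k=0)\,\mu(f_k=1)\ge p(1-p)^{2N}\ge p(1-Np)^2\ge p/4.\]

At most $qN$ plaquettes meet $J$, and only those contribute to \eqref{eq:D}. If $f_k(W)\ne f_k(W\symdiff A_x)$, the same is true with $W\cap J$ in place of $W$, so $|W\cap J|\ge k$ by Theorem~\ref{th:test}\ref{item:barrier}. This event has probability at most $(Np)^k\le e^{-\beta k}$. By \eqref{eq:rates}, we get $\cD(f_k)\le qNe^{-\beta k}/4$. Using $p\ge e^{-2\beta}/2$, we conclude that
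\[\trel\ge\frac{pe^{\beta k}}{qN}\ge\frac{e^{\beta(k-3)}}{2q}\ge\frac1{2q}\exp\left(\frac{\beta^2}{3\ln q}-4\beta\right).\]
This is the first inequality of \eqref{eq:explicit}. It implies the stated bound, since $4\beta\le\beta^2/(6\ln q)+24\ln q$.
\end{proof}

\subsection{Upper bound via a long-range Poincar\'e inequality}
We prove a Poincar\'e inequality for $\nu_n$ with a constant independent of $n$, and then pass to the limit. Fix $n$, and write $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ and $\var$ for the inner product, norm and variance in $L^2(\pi_n)$. Note that $A_{v,k}\subset\Lambda_n$ whenever $v\in\Lambda_n$. For a local function $f$ of the lamps in $\Lambda_n$, set
\[\nabla_{v,k}f(W)=f(W\symdiff A_{v,k})-f(W),\qquad\cE_k(f)=\sum_{v\in\Lambda_n}\|\nabla_{v,k}f\|^2.\]
The main step is to show that relaxation is fast if large plaquettes of sufficiently many sizes may be toggled in one move.

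\begin{prop}[Long-range Poincar\'e inequality]
\label{prop:poincare}
Let $b=(\cosh\beta)^{2d}$ and $K=\lceil db\rceil+1$. Then every local function $f$ of the lamps in $\Lambda_n$ satisfies
\[\var(f)\le\frac{b^2}4\sum_{k=0}^{K-1}\cE_k(f).\]
\end{prop}

The idea is to express each Fourier coefficient of $f$ in $K$ ways, one for each scale, as a gradient term plus other Fourier coefficients. Each coefficient turns out to occur as an error term at most $d$ times in total, however large $K$ is.

\begin{proof}
The variables $\chi_u=-\ell_ue^{-\beta\ell_u}$, $u\in\Lambda_n$, are independent with mean $0$ and variance $1$. So the products $\chi_S=\prod_{u\in S}\chi_u$ over finite sets $S\subset\Lambda_n$ are orthonormal and span the local functions. Writing $\hat f(S)=\langle f,\chi_S\rangle$, we have
\[\var(f)=\sum_{S\ne\varnothing}\hat f(S)^2.\]
Let $a=\sinh\beta$, so that $(1+a^2)^d=b$. Checking the two values of $\ell_u$ gives
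\begin{equation}
\label{eq:tilt}
1+a\chi_u=e^{-\beta\ell_u}\cosh\beta.
\end{equation}

Let $S\ne\varnothing$ and $k\in\N$. Put $v=\min S$ and $A'=A_{v,k}\setminus\{v\}$. The $d$ points of $A'$ are smaller than $v$, so none is in $S$. Define
\begin{equation}
\label{eq:phi}
\phi_{S,k}=\chi_S\prod_{u\in A'}(1+a\chi_u)=\sum_{B\subseteq A'}a^{|B|}\chi_{S\cup B}.
\end{equation}
By \eqref{eq:tilt},
\[\phi_{S,k}=-(\cosh\beta)^d\,\chi_{S\setminus\{v\}}\,\ell_v\prod_{u\in A_{v,k}}e^{-\beta\ell_u}.\]
The last product cancels the weight that $\pi_n$ gives to the lamps in $A_{v,k}$, which is proportional to $\prod_{u\in A_{v,k}}e^{\beta\ell_u}$. Toggling $A_{v,k}$ changes the sign of $\ell_v$ and preserves $\chi_{S\setminus\{v\}}$. It therefore changes the sign of the signed measure $\phi_{S,k}\,\mathrm d\pi_n$, so
\[\langle\nabla_{v,k}f,\phi_{S,k}\rangle=-2\langle f,\phi_{S,k}\rangle.\]
For fixed $v$ and $k$, \eqref{eq:phi} shows that the functions $\phi_{S,k}$ with $\min S=v$ are orthogonal and have squared norm $b$. Applying Bessel's inequality to $\nabla_{v,k}f$ and summing over $v$, we obtain
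\begin{equation}
\label{eq:bessel}
\sum_{S\ne\varnothing}\langle f,\phi_{S,k}\rangle^2\le\frac b4\,\cE_k(f).
\end{equation}

On the other hand, \eqref{eq:phi} gives
\[\hat f(S)=\langle f,\phi_{S,k}\rangle-\sum_{\varnothing\ne B\subseteq A'}a^{|B|}\hat f(S\cup B).\]
Since $\sum_{B\subseteq A'}a^{2|B|}=b$, the Cauchy--Schwarz inequality yields
\begin{equation}
\label{eq:CS}
\hat f(S)^2\le b\,\langle f,\phi_{S,k}\rangle^2+b\sum_{\varnothing\ne B\subseteq A'}\hat f(S\cup B)^2.
\end{equation}
A given set arises as $S\cup B$ from at most $d$ triples $(S,k,B)$. Indeed, once $|B|\in\{1,\dots,d\}$ is chosen, $B$ consists of the $|B|$ smallest points of the set, $S$ consists of the others, and $2^k$ is the distance from $\min S$ to any point of $B$. Summing \eqref{eq:CS} over $S\ne\varnothing$ and $0\le k<K$, and using \eqref{eq:bessel}, we get
\[K\var(f)\le\frac{b^2}4\sum_{k=0}^{K-1}\cE_k(f)+db\var(f).\]
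As $K-db\ge1$, the proposition follows.
\end{proof}

It remains to compare large plaquettes with ordinary ones.

\begin{lemma}[Cost of one doubling]
\label{lem:paths}
Let $\kappa=q^2e^{2q^2\beta}$. Then $\cE_{k+1}(f)\le\kappa\,\cE_k(f)$ for all $k\in\N$ and all local $f$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:doubling}, we can toggle $A_{v,k+1}$ by toggling the $q$ sets $A_{v-2^kt,k}$ in a fixed order. Starting from $W$, the configuration before each step is $W\symdiff D$, where $D$ does not depend on $W$ and $|D|\le q^2$. If $W$ has law $\pi_n$, the law of $W\symdiff D$ has density at most $e^{2\beta|D|}$ with respect to $\pi_n$. Telescoping and Cauchy--Schwarz give
\[\|\nabla_{v,k+1}f\|^2\le qe^{2q^2\beta}\sum_{t\in T}\|\nabla_{v-2^kt,k}f\|^2.\]
When we sum over $v\in\Lambda_n$, each term of $\cE_k(f)$ appears at most $q$ times.
\end{proof}

\begin{proof}[Proof of the upper bound of Theorem~\ref{th:main}]
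Let $h$ be a local function of the spins. Then $f=h\circ\Sigma_n$ is a local function of the lamps in $\Lambda_n$. For $v\in\Lambda_n$, the uniqueness in the definition of $\Sigma_n$ gives $\Sigma_n(W\symdiff A_v)=\Sigma_n(W)^v$. By Proposition~\ref{prop:poincare}, Lemma~\ref{lem:paths} and the bound $\sum_{k<K}\kappa^k\le\kappa^K$,
\[\var_{\nu_n}(h)=\var(f)\le\frac{b^2\kappa^K}4\,\cE_0(f)\le\frac{b^2\kappa^K}4\sum_{v\in\Z^d}\nu_n\left(\bigl(h(\sigma^v)-h(\sigma)\bigr)^2\right).\]
Only the finitely many sites on which $h$ depends contribute to the last sum. By Proposition~\ref{prop:unique}, we may let $n\to\infty$ and replace $\nu_n$ by $\mu$ at both ends. Together with \eqref{eq:D} and \eqref{eq:rates}, this gives
\[\trel\le e^{2q\beta}b^2\kappa^K\le\kappa^{K+1},\]
where we used $e^{2q\beta}b^2\le e^{6q\beta}\le\kappa$. Since $K+1\le(d+3)e^{2d\beta}$ and $\ln\kappa\le2q^2(1+\beta)$, this proves the second inequality of \eqref{eq:explicit}. Finally, with $c=2q^2(d+3)$,
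\[\ln\trel\le ce^{(2d+1)\beta}\le c^2+e^{(4d+2)\beta},\]
which is the stated bound.
\end{proof}

\end{document}
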